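\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dx}{dx}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\def\lHom{\underline{\mathrm{Hom}}}
\def\lEnd{\underline{\mathrm{End}}}
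\def\g{\operatorname{G-dim}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\D{\mathrm{D}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\Ds{\mathrm{D}^{\mathrm{sg}}}
\def\H{\mathrm{H}}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\I{\mathcal I}
\def\SS{\mathcal S}
\def\lten{\otimes^{\mathbf L}}

\begin{document}

\title{Decomposable syzygy modules of the residue class field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring with residue class field $k$.
For every $n$, we determine the Henselian rings $R$ over which the $n$th syzygy module of $k$ has a non-zero proper direct summand of finite G-dimension: they are the singular hypersurfaces of dimension at most $n$ whose quadratic part has a non-local even Clifford algebra.
This extends structure theorems of Takahashi for $n\le2$.
The proof rests on two results about arbitrary local rings.
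If the $n$th syzygy module of $k$ is decomposable, then $R$ has dominant index at most $n-1$, which is optimal for each $n$; moreover, some syzygy module of $k$ is a direct summand of a higher one.
We also show that the Ext algebra of $k$ splits off its stable cohomology algebra over every Gorenstein ring that is not a hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

In this paper a local ring $(R,\m,k)$ is always commutative and Noetherian, and modules over it are finitely generated.
We write $\Omega^nM$ for the $n$th syzygy in a minimal free resolution of $M$.
A module is \emph{decomposable} if it is the direct sum of two non-zero submodules.

The direct summands of $\Omega^nk$ carry much information on $R$.
By a theorem of Dutta \cite{Du}, a non-zero summand of finite projective dimension can exist only when $R$ is regular.
Takahashi \cite{T08} asked whether a non-zero summand of finite G-dimension forces $R$ to be Gorenstein, and confirmed this for $n\le\depth R+2$ in \cite{T06}.
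Ferraro \cite{Fe} has recently confirmed it for all $n$.
For $n\le2$, however, Takahashi proved far more than the Gorenstein property: he identified the ring.

\begin{thm}[Takahashi \cite{T08}]\label{tak}
Let $(R,\m,k)$ be a complete local ring.
\begin{enumerate}
\item[$(1)$] The ideal $\m$ is decomposable and some $R$-module has finite G-dimension and infinite projective dimension if and only if $R\cong S/(xy)$, where $S$ is a complete regular local ring with regular system of parameters $x,y$.
\item[$(2)$] Assume that $\m$ is indecomposable. Then $\Omega^2k$ has a non-zero proper direct summand of finite G-dimension if and only if $R\cong S/(xy-zf)$, where $(S,\n)$ is a complete regular local ring with regular system of parameters $x,y,z$, and $f\in\n$.
\end{enumerate}
\end{thm}

Ferraro's theorem does not say which Gorenstein rings arise, so the following remains to be answered.

\begin{ques}\label{ques}
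Which rings occur when $n$ is arbitrary?
Is it enough, as in Theorem \ref{tak}(1), that $\Omega^nk$ be decomposable and that some module, unrelated to $\Omega^nk$, have finite G-dimension and infinite projective dimension?
\end{ques}

We answer both parts.
A singular (that is, non-regular) hypersurface $R$ has completion $S/(f)$, with $(S,\n)$ regular and $0\ne f\in\n^2$.
The class of $f$ in $\n^2/\n^3$ is a quadratic form $q_R$, possibly zero, and we denote its even Clifford algebra by $\Cl_0(q_R)$.

\begin{thma}
Let $(R,\m,k)$ be a Henselian local ring and $n\ge0$. The following are equivalent:
\begin{enumerate}
\item[$(1)$] $\Omega^nk$ is decomposable, and there is an $R$-module $M$ with $\g M<\infty=\pd M$;
\item[$(2)$] $\Omega^nk$ has a non-zero proper direct summand of finite G-dimension;
\item[$(3)$] $R$ is Gorenstein and $\Omega^nk$ is decomposable;
\item[$(4)$] $R$ is a singular hypersurface, $\dim R\le n$, and the ring $\Cl_0(q_R)$ is not local.
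\end{enumerate}
If $R$ is complete, and if $k$ is algebraically closed or $n\le2$, then they are also equivalent to:
\begin{enumerate}
\item[$(5)$] $R\cong S/(xy-z_1f_1-\cdots-z_{d-1}f_{d-1})$, where $1\le d\le n$, $(S,\n)$ is a complete regular local ring with regular system of parameters $x,y,z_1,\dots,z_{d-1}$, and $f_i\in\n$.
\end{enumerate}
\end{thma}

The cases $n=1,2$ give Theorem \ref{tak}.
We also describe the decomposition of $\Omega^nk$ into indecomposable modules, and determine what happens when $R$ is not Henselian.

Theorem A is deduced from two results on arbitrary local rings.
The first concerns the dominant index $\dx(R)$ of Takahashi \cite{T23,T24}, which counts the extensions needed to build $k$ from an arbitrary non-zero object of the singularity category (Definition \ref{dx}).

\begin{thmb}
Let $(R,\m,k)$ be a local ring.
If $\Omega^nk$ is decomposable, or if $\Omega^mk$ is a direct summand of $\Omega^nk$ for some $m<n$, then $\dx(R)\le n-1$.
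For each $n\ge1$ there is a ring with $\Omega^nk$ decomposable and $\dx(R)=n-1$.
\end{thmb}

Finiteness of $\dx(R)$ was known for several classes of such rings, among them fiber products \cite{NT,T24} and Burch rings \cite{DKT,T24}; refined bounds are due to Kobayashi and Takahashi \cite{KT}.
Golod rings satisfy the hypothesis by \cite{CDEKPU}, and the finiteness of their dominant index has recently been established by Kobayashi and Mifune \cite{KM}.
Theorem B treats all these classes by a single argument, which uses nothing about the ring beyond the direct sum decomposition.

The second result characterizes the rings in question.
Let $\iota\colon\Ext_R(k,k)\to\widehat{\Ext}_R(k,k)$ be the natural map to the stable cohomology algebra \cite{AV}.

\begin{thmc}
For a singular local ring $(R,\m,k)$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $R$ is a hypersurface, or $\Omega^nk$ is decomposable for some $n$;
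\item[$(2)$] $\Omega^ak$ is a direct summand of $\Omega^bk$ for some $a<b$;
\item[$(3)$] $\iota$ has no left inverse as a homomorphism of graded rings.
\end{enumerate}
\end{thmc}

Condition (2) was introduced by Cuong and Kobayashi \cite{CK}, who showed that a Gorenstein ring satisfying it is a hypersurface.
Thus, over every other Gorenstein ring, all the $\Omega^nk$ are indecomposable and $\iota$ splits.
Avramov and Veliche \cite{AV} obtained a splitting when the algebra $\Ext_R(k,k)$ has depth at least two, and left open whether there always is one over Gorenstein rings of codimension at least two.

Section 2 collects facts on singularity categories and hypersurfaces.
In Section 3 we prove Theorems B, C and A, in this order.

\section{Preliminaries}

From now on $(R,\m,k)$ is a local ring and $\otimes$ means $\otimes_R$.
For modules $M,N$ we write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$.

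\subsection{The singularity category}

Complexes are indexed homologically, with $X[1]_i=X_{i-1}$.
Let $\D(R)$ be the full derived category of $R$, and $\Db(R)$ its full subcategory of complexes with finitely generated total homology.
The \emph{singularity category} $\Ds(R)$ is the Verdier quotient of $\Db(R)$ by the perfect complexes.
We write $\lHom$ and $\lEnd$ for homomorphisms modulo those factoring through free modules.
For the next proposition see \cite[Theorem 3.8]{Be} and \cite[Theorem 4.4.1]{Bu}.

\begin{prop}\label{sg}
Let $M,N$ be $R$-modules.
\begin{enumerate}
\item[$(1)$] Every object of $\Ds(R)$ is isomorphic to a shift of a module. In $\Ds(R)$ one has $M\cong(\Omega^nM)[n]$, and $M\cong0$ if and only if $\pd M<\infty$.
\item[$(2)$] One has $\Hom_{\Ds(R)}(M,N[i])=\varinjlim_n\lHom_R(\Omega^{n+i}M,\Omega^nN)$, compatibly with composition. Hence, if $M$ is a direct summand of $N$ in $\Ds(R)$, then for all $n\gg0$ there is $r$ with $\Omega^nM\mid\Omega^nN\oplus R^r$.
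\item[$(3)$] If $R$ is Gorenstein, then the natural functor from the stable category of maximal Cohen--Macaulay modules to $\Ds(R)$ is an equivalence.
\end{enumerate}
\end{prop}

We fix a minimal free resolution $T$ of $k$.
For each $n\ge0$ its subcomplex $T_{<n}$ fits into an exact triangle
\[
T_{<n}\longrightarrow k\xrightarrow{\ \theta_n\ }(\Omega^nk)[n]\longrightarrow T_{<n}[1]
\]
in $\Db(R)$, and $\theta_n$ becomes invertible in $\Ds(R)$.
If $Q$ is a bounded complex of finitely generated free modules, then $Q\otimes-$ induces exact endofunctors of $\Db(R)$ and $\Ds(R)$.
If $Q$ is moreover minimal, then $Q\otimes k=\bigoplus_ik[i]^{\rank Q_i}$.

\begin{defn}[\cite{T23,T24}]\label{dx}
For $X\in\Ds(R)$, put $\langle X\rangle_0=0$ and let $\langle X\rangle_1$ consist of the direct summands of finite direct sums of shifts of $X$.
For $n\ge2$, let $\langle X\rangle_n$ consist of the direct summands of the objects $Y$ admitting an exact triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in\langle X\rangle_{n-1}$ and $Y''\in\langle X\rangle_1$.
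The \emph{dominant index} of $R$ is
\[
\dx(R)=\inf\{n\ge-1\mid k\in\langle X\rangle_{n+1}\text{ for all non-zero }X\in\Ds(R)\}.
\]
The ring $R$ is \emph{uniformly dominant} if $\dx(R)<\infty$.
\end{defn}

We shall use the following known consequence of dominance; see \cite{T23}.

\begin{lem}\label{friendly}
Suppose $\dx(R)<\infty$, and let $X,Y$ be modules with $\pd X=\infty$.
If $\Tor_i^R(X,Y)=0$ for $i\gg0$, then $\pd Y<\infty$.
If $\Ext^i_R(X,Y)=0$ for $i\gg0$, then $Y$ has finite injective dimension.
\end{lem}

\begin{proof}
The objects $Z\in\Db(R)$ for which $Z\lten Y$ (resp.\ $\mathbf R\!\Hom(Z,Y)$) has bounded homology form a thick subcategory containing $R$ and $X$. It therefore contains $k$.
\end{proof}

\subsection{Direct summands}

We record some standard tools.

\begin{lem}\label{ks}
Let $M,N$ be $R$-modules.
\begin{enumerate}
\item[$(1)$] One has $M\mid N$ if and only if $\widehat M\mid\widehat N$, and $M\cong N$ if and only if $\widehat M\cong\widehat N$.
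\item[$(2)$] If $R$ is Henselian, then indecomposable modules have local endomorphism rings, and the Krull--Schmidt theorem holds.
\item[$(3)$] If $R$ is Gorenstein and $M$ is a non-free indecomposable maximal Cohen--Macaulay module, then so is $\Omega M$.
\item[$(4)$] If $n<\depth R$, then $\Omega^nk$ is indecomposable.
\end{enumerate}
\end{lem}

For (1) and (2) see \cite[Chapter 1]{LW}, for (3) see \cite[\S2.3]{T08}, and for (4) see \cite[\S3]{T06}.
By (4), no $\Omega^nk$ is decomposable over a regular ring, since there $\Omega^nk$ is $R$ or $0$ for $n\ge\dim R$.

\subsection{Hypersurfaces and Clifford algebras}

We call $R$ a \emph{hypersurface} if $\widehat R\cong S/(f)$ for a regular local ring $S$ and some $f\in S$.
The following goes back to Tate \cite{Ta}; see \cite[Remarks 8.1.1(3)]{Av}.

\begin{lem}\label{tate}
If the Betti numbers of $k$ are bounded, then $R$ is a hypersurface.
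\end{lem}

Let $R$ be a singular hypersurface of dimension $d$, and write $\widehat R=S/(f)$ with $(S,\n)$ complete regular and $f\in\n^2$.
The class $q_R$ of $f$ in $\n^2/\n^3=\Sym^2_k(\m/\m^2)$ is a quadratic form on the $(d+1)$-dimensional space $\Hom_k(\m/\m^2,k)$.
It spans the kernel of $\Sym^2_k(\m/\m^2)\to\m^2/\m^3$, so it is determined by $R$ up to a non-zero scalar.

The Clifford algebra $\Cl(q)$ of a quadratic form $q$ on $V$ is generated by $V$, subject to $v^2=q(v)$ for $v\in V$.
Its even part $\Cl_0(q)$ does not change, up to isomorphism, when $q$ is multiplied by a non-zero scalar.
The next computation is essentially known; see \cite{BEH} and \cite[\S\S4--5]{Dy}.
We include a proof that needs no assumption on $k$ and no coefficient field.

\begin{prop}\label{cl}
Let $R$ be a singular hypersurface and $n\ge d=\dim R$.
Then $\Omega^{n+2}k\cong\Omega^nk$, and
\[
\lEnd_R(\Omega^nk)\cong\lEnd_{\widehat R}(\widehat{\Omega^nk})\cong\Cl_0(q_R).
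\]
If $q_R\ne0$, then $\Omega^{n+1}k\cong\Omega^nk$.
\end{prop}

\begin{proof}
The ring $\lEnd_R(\Omega^nk)\cong\End_{\Ds(R)}(k)$ is killed by $\m$, so it is unchanged by completion.
By Lemma \ref{ks}(1) we may thus assume $R=S/(f)$.
Take a regular system of parameters $x_0,\dots,x_d$ of $S$, write $f=\sum_{i,j}a_{ij}x_ix_j$, and put $g_i=\sum_ja_{ij}x_j$.
On the exterior algebra $\Lambda$ of $S^{d+1}$, let $\sigma_i$ be multiplication by the $i$th basis vector and $\tau_i$ contraction with the $i$th dual basis vector.
The odd operator $\delta=\sum_i(x_i\tau_i+g_i\sigma_i)$ satisfies $\delta^2=f$.

Tate's minimal resolution of $k$ \cite{Ta} has $i$th term $\bigoplus_{j\ge0}R\otimes_S\Lambda^{i-2j}$, and in degrees at least $d$ it is the $2$-periodic complex $(R\otimes_S\Lambda,\delta)$.
So $\Omega^nk$ and $\Omega^{n+1}k$ are the two cokernels of the matrix factorization $(\Lambda,\delta)$, and $\Omega^{n+2}k\cong\Omega^nk$.
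By the correspondence between matrix factorizations and maximal Cohen--Macaulay modules \cite{Ei}, the ring $\lEnd_R(\Omega^nk)$ is the even homology of $\End_S(\Lambda)$ with respect to the graded commutator $[\delta,-]$.

Set $\gamma_i=\tau_i-\sum_ja_{ij}\sigma_j$.
Then $[\delta,\sigma_i]=x_i$ and $[\delta,\gamma_i]=0$.
The ordered monomials $\sigma_I\tau_J$, for $I,J\subseteq\{0,\dots,d\}$, form an $S$-basis of $\End_S(\Lambda)$, and hence so do the $\sigma_I\gamma_J$.
Thus $\End_S(\Lambda)$ is a direct sum, indexed by $J$, of Koszul complexes on $x_0,\dots,x_d$, and the classes of the $\gamma_J$ form a $k$-basis of its homology.
Since
\[
\Big(\sum_ic_i\gamma_i\Big)^2=-\sum_{i,j}a_{ij}c_ic_j\qquad(c_i\in S),
\]
the homology algebra is $\Cl(-q_R)$, whose even part is isomorphic to $\Cl_0(q_R)$.
If $q_R\ne0$, then some $\sum_ic_i\gamma_i$ is an odd automorphism of $\Lambda$ anticommuting with $\delta$, and it identifies the two cokernels.
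\end{proof}

\section{Main results}

\subsection{Recovering the residue class field from a summand}

We first show that each non-zero direct summand of $\Omega^nk$ generates $k$.
The hypothesis of the following lemma is the one that underlies the work of Avramov \cite{Av96} and Ferraro \cite{Fe} on quotients of syzygies of $k$.

\begin{lem}\label{split}
Let $h\colon\Omega^nk\to L$ be a homomorphism of modules whose image is not contained in $\m L$.
Put $\phi=h[n]\,\theta_n\colon k\to L[n]$ and $Q=T_{\le n}$.
Then, in $\Db(R)$, the identity of $k[n]$ factors through the morphism $Q\otimes\phi\colon Q\otimes k\to Q\otimes L[n]$.
\end{lem}

\begin{proof}
Choose $\lambda\colon L\to k$ with $\lambda h\ne0$, and put $\xi=\lambda[n]\,\phi\colon k\to k[n]$.
The map $\H_n(T\otimes\theta_n)\colon\Tor_n^R(k,k)\to k\otimes\Omega^nk$ is injective, because $\H_n(T\otimes T_{<n})=0$, and hence bijective by a dimension count.
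It follows that $\H_n(T\otimes\xi)\ne0$.
The inclusion $Q\subseteq T$ induces isomorphisms on $\H_n(-\otimes k)$ and on $\H_0(-\otimes k)$, so $\H_n(Q\otimes\xi)\ne0$.
Both $Q\otimes k$ and $Q\otimes k[n]$ are complexes of $k$-vector spaces with zero differential.
Hence there are chain maps $k[n]\to Q\otimes k$ and $Q\otimes k[n]\to k[n]$ whose composite with $Q\otimes\xi$ is non-zero on $\H_n$.
This composite is an automorphism of $k[n]$, and it factors through $Q\otimes\phi$.
\end{proof}

\begin{prop}\label{gen}
Let $L$ be a non-zero direct summand of $\Omega^nk$.
\begin{enumerate}
\item[$(1)$] In $\Db(R)$, the module $k$ is a direct summand of $T_{\le n}\otimes L$.
\item[$(2)$] If $X$ is a module with $\pd X=\infty$, then $\Tor_i^R(L,X)\ne0$ for infinitely many $i$. In particular, $\pd L=\infty$ if $R$ is singular.
\item[$(3)$] In $\Ds(R)$ one has $k\in\langle L\rangle_1$.
\end{enumerate}
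\end{prop}

\begin{proof}
Assertion (1) is Lemma \ref{split} for a projection onto $L$.
If $L\lten X$ has bounded homology, then by (1) so does $k\lten X$. This proves (2).

For (3), consider the exact triangles
\[
T_{<i}\longrightarrow T_{\le i}\longrightarrow T_i[i]\xrightarrow{\ w\ }T_{<i}[1].
\]
The chain map $w$ is given by the differential of $T$, so $w\otimes k=0$.
The natural transformation $w\otimes-$ of endofunctors of $\Ds(R)$ therefore vanishes on $k[-n]$, and on its direct summand $L$.
Induction on $i$ gives $T_{\le n}\otimes L\cong\bigoplus_{i\le n}L[i]^{\rank T_i}$ in $\Ds(R)$.
Now apply (1).
\end{proof}

Assertion (1) gives another proof of the theorems of Dutta and Ferraro on direct summands, since finiteness of projective dimension, or of G-dimension, defines a thick subcategory of $\Db(R)$.

\subsection{The dominant index}

The next lemma is the key to the paper.
We evaluate a morphism $\phi\lten X$ on a generator of $\Omega^aX$ in two ways.
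In the resolution of $X$ this generator has high degree, where $\theta_n\lten X$ is invertible on homology, while in the resolution of $\Omega^aX$ it has degree zero.

\begin{lem}\label{key}
Let $\phi\colon k[-i]\to(\Omega^nk)[n]$ be a morphism in $\Db(R)$, where $n\ge0$ and $i\in\mathbb Z$, and put $s=\theta_n^{-1}\phi\colon k[-i]\to k$ in $\Ds(R)$.
Let $X$ be a module with $\pd X=\infty$, and let $a>n+\max\{i,0\}$.
Then there is a morphism $\xi\colon k[-i]\to k$ in $\Db(R)$ such that $s-\xi$ factors through $T_{<n}\otimes\Omega^aX$ in $\Ds(R)$.
One can take $\xi=0$ if $i<0$, and also if $i=0$ and $\H_a(\phi\lten X)$ is not injective.
\end{lem}

\begin{proof}
Write $Z=k[-i]$, $W=(\Omega^nk)[n]$, $P=T_{<n}$ and $\theta=\theta_n$.
Let $F$ be the minimal free resolution of $X$, shifted so that $F\simeq X[-a]$.
The quotient complex $G=F_{\ge0}$ is the minimal free resolution of $\Omega^aX$; let $\pi\colon F\to G$ be the projection.
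Choose $v\in F_0\setminus\m F_0$.
If $i=0$ and $\H_a(\phi\lten X)=\H_0(\phi\otimes F)$ is not injective, choose $v$ so that its class in $\H_0(k\otimes F)=F_0/\m F_0$ lies in the kernel.

Let $j\colon R\to G$ be the chain map with $j(1)=v$.
As $k\otimes F$ has zero differential, $z\mapsto z\otimes v$ defines a chain map $t\colon Z\to Z\otimes F$, and there is a chain map $p\colon k\otimes G\to k$ with $p(k\otimes j)=1$.
Note that $(Z\otimes\pi)t=Z\otimes j$.

\smallskip
\emph{Step 1: construction of $\xi$.}
In $\D(R)$ we have the exact triangle
\[
P\otimes F\longrightarrow k\otimes F\xrightarrow{\ \theta\otimes F\ }W\otimes F\longrightarrow P[1]\otimes F.
\]
The homology of $P[1]\otimes F\simeq(P\otimes X)[1-a]$ lies in degrees at most $n-a<-i$, whereas $Z$ is concentrated in degree $-i$.
Hence $\Hom_{\D(R)}(Z,P[1]\otimes F)=0$, and there is $u\colon Z\to k\otimes F$ with
\begin{equation}\label{lift}
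(\theta\otimes F)u=(\phi\otimes F)t.
\end{equation}
Set $u'=(k\otimes\pi)u$ and $\xi=pu'\colon Z\to k$.
Composing \eqref{lift} with $W\otimes\pi$, we get
\begin{equation}\label{two}
(\theta\otimes G)u'=(\phi\otimes G)(Z\otimes\pi)t=(\phi\otimes G)(Z\otimes j)=(W\otimes j)\phi.
\end{equation}
If $i<0$, then $\xi\in\Ext^i_R(k,k)=0$.
Suppose that $i=0$ and $v$ was chosen in the kernel.
Then the right side of \eqref{lift} vanishes on $\H_0$, and $\H_0(\theta\otimes F)$ is injective since $\H_0(P\otimes F)=0$.
Thus $\H_0(u)=0$, so $\H_0(\xi)=0$, and so $\xi=0$.

\smallskip
\emph{Step 2: the factorization.}
Let $\alpha$ be the composite $P\otimes G\to k\otimes G\xrightarrow{p}k$, and complete it to an exact triangle
\[
P\otimes G\xrightarrow{\ \alpha\ }k\xrightarrow{\ \psi\ }C\longrightarrow P[1]\otimes G.
\]
This triangle lies in $\Db(R)$, because $P\otimes G\simeq P\otimes\Omega^aX$.
Since $\psi p$ vanishes on $P\otimes G$, there is $r\colon W\otimes G\to C$ in $\D(R)$ with $r(\theta\otimes G)=\psi p$.
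Put $g=r(W\otimes j)\colon W\to C$, which is a morphism in $\Db(R)$.
Then
\[
g\theta=r(\theta\otimes G)(k\otimes j)=\psi p(k\otimes j)=\psi,
\]
and \eqref{two} gives
\[
g\phi=r(\theta\otimes G)u'=\psi pu'=\psi\xi.
\]
These two equalities involve only objects of $\Db(R)$, so they hold in $\Ds(R)$.
There we have $\psi s=g\theta\theta^{-1}\phi=\psi\xi$.
Hence $s-\xi$ factors through $\alpha$.
\end{proof}

\begin{thm}\label{dom}
Suppose that $\Omega^nk$ is decomposable, or that $\Omega^mk\mid\Omega^nk$ for some $m<n$.
Let $X$ be a module with $\pd X=\infty$.
Then there are integers $a,a'>n$ such that $k$ is a direct summand of
\[
T_{<n}\otimes(\Omega^aX\oplus\Omega^{a'}X)
\]
in $\Ds(R)$.
Consequently, $\dx(R)\le n-1$.
\end{thm}

\begin{proof}
Suppose $\Omega^nk=M\oplus N$ with $M,N\ne0$, and let $\varepsilon$ be the idempotent endomorphism with kernel $M$ and image $N$.
By Proposition \ref{gen}(2), there is $a>n$ with $\Tor^R_{a-n}(M,X)\ne0$.
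The map $\H_a(\theta_n\lten X)\colon\Tor_a^R(k,X)\to\Tor^R_{a-n}(\Omega^nk,X)$ is bijective, so for $\phi=\varepsilon[n]\,\theta_n$ the map $\H_a(\phi\lten X)$ is not injective.
By Lemma \ref{key}, the endomorphism $s=\theta_n^{-1}\phi$ of $k$ factors through $T_{<n}\otimes\Omega^aX$.
Exchanging $M$ and $N$, we see that $1-s$ factors through $T_{<n}\otimes\Omega^{a'}X$ for some $a'>n$.
Hence the identity of $k$ factors through the direct sum.

Next suppose that there is a split monomorphism $h\colon\Omega^mk\to\Omega^nk$ with $m<n$, and put
\[
\phi=h[n]\,\theta_m[n-m]\colon k[n-m]\longrightarrow(\Omega^nk)[n].
\]
Then $s=\theta_n^{-1}\phi$ is a split monomorphism in $\Ds(R)$.
By Lemma \ref{key} with $i=m-n<0$, it factors through $T_{<n}\otimes\Omega^{n+1}X$.
Shifting by $m-n$ shows that $k$ is a direct summand of $T_{<n}\otimes\Omega^{2n+1-m}X$.

Finally, $T_{<n}$ is concentrated in $n$ degrees, so $T_{<n}\otimes Y\in\langle X\rangle_n$ for all $Y\in\langle X\rangle_1$.
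Thus $k\in\langle X\rangle_n$, and Proposition \ref{sg}(1) yields $\dx(R)\le n-1$.
\end{proof}

\begin{rem}
By Lemma \ref{friendly}, the rings of Theorem \ref{dom} are Tor-friendly, as anticipated in \cite[\S2]{CK} for those with $\Omega^mk\mid\Omega^nk$.
If $R$ is a singular Golod ring of embedding dimension $e$, then $\Omega^{e-1}k\mid\Omega^{e+1}k$ by \cite[Theorem 1.1]{CDEKPU}.
So we recover the uniform dominance of Golod rings \cite{KM}, in the form $\dx(R)\le\edim R$.
If $R$ is a singular Burch ring of depth $t$, then $\Omega^tk\mid\Omega^{t+2}k$ by \cite[Proposition 5.10]{DKT}, and we recover the bound $\dx(R)\le t+1$ of \cite{KT}.
\end{rem}

The following example completes the proof of Theorem B.

\begin{ex}
Let $n\ge1$ and $R=k[[x,y,t_1,\dots,t_{n-1}]]/(xy)$.
We show that $\Omega^nk$ is decomposable and $\dx(R)=n-1$.
Put $X=R/(x)$ and $A=R/(x,y)$, and let $K_i$ be the Koszul complex on $t_1,\dots,t_i$.
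In $\Ds(R)$ we have $X[1]\cong R/(y)$ and $X[2]\cong X$.
The exact sequence $0\to R\to R/(x)\oplus R/(y)\to A\to0$ gives
\[
k\cong K_{n-1}\otimes A\cong(K_{n-1}\otimes X)\oplus(K_{n-1}\otimes X)[1].
\]
Since $\dim R=n$, the ring $\lEnd_R(\Omega^nk)\cong\End_{\Ds(R)}(k)$ is not local, and so $\Omega^nk$ is decomposable.

Consider the functors $E=\Hom_{\Ds(R)}(X\oplus X[1],-)$ and $E'=\Hom_{\Ds(R)}(-,X\oplus X[1])$.
The periodic resolution of $X$ shows that $E(X)\cong E'(X)\cong A$.
There are exact triangles
\[
K_{i-1}\otimes X\xrightarrow{\ t_i\ }K_{i-1}\otimes X\longrightarrow K_i\otimes X\xrightarrow{\ w_i\ }(K_{i-1}\otimes X)[1].
\]
As $t_1,\dots,t_{n-1}$ is $A$-regular, induction shows that both functors take the value $A/(t_1,\dots,t_i)$ on $K_i\otimes X$, that $E(w_i)=0$, and that $E'(w_i)$ is surjective.
The composite $K_{n-1}\otimes X\to X[n-1]$ of shifts of the $w_i$ is therefore non-zero.
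By the ghost lemma \cite[Lemma 4.11]{Ro}, a composite of $n-1$ morphisms killed by $E$ vanishes if its source lies in $\langle X\rangle_{n-1}$.
Hence $k\notin\langle X\rangle_{n-1}$, which means $\dx(R)\ge n-1$.
\end{ex}

\subsection{Syzygies that reappear}

Put $\E^i=\Ext^i_R(k,k)$ and $\SS^i=\Hom_{\Ds(R)}(k,k[i])$.
By Proposition \ref{sg}(2), the graded ring $\SS=\bigoplus_i\SS^i$ is the stable cohomology algebra $\widehat{\Ext}_R(k,k)$, and the quotient functor induces $\iota\colon\E\to\SS$.
For $c\ge1$, let $\A_c$ be the class of direct summands in $\Ds(R)$ of finite direct sums of objects $k[-b]$ with $b\ge c$.
The next theorem contains Theorem C.

\begin{thm}\label{rec}
For a singular local ring $R$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $R$ is a hypersurface, or $\Omega^nk$ is decomposable for some $n$;
\item[$(2)$] $\Omega^ak\mid\Omega^bk$ for some $a<b$;
\item[$(3)$] $\iota$ has no left inverse as a homomorphism of graded rings;
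\item[$(4)$] $k\in\A_1$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1):
We have $\Omega^ak\ne0$.
If $\Omega^bk$ is indecomposable, then $\Omega^ak\cong\Omega^bk$, and $R$ is a hypersurface by Lemma \ref{tate}.

(1) $\Rightarrow$ (4):
If $R$ is a hypersurface, then $k\cong k[-2]$ in $\Ds(R)$ by Proposition \ref{cl}.
If $\Omega^nk$ is decomposable, apply Theorem \ref{dom} to $X=k$, and observe that in $\Ds(R)$
\begin{equation}\label{shifts}
T_{<n}\otimes\Omega^ak\cong\bigoplus_{0\le j<n}k[j-a]^{\rank T_j}.
\end{equation}

(4) $\Rightarrow$ (2):
Condition (4) passes to $\widehat R$, and (2) descends from $\widehat R$ by Lemma \ref{ks}(1). So we may assume that $R$ is complete.
By Proposition \ref{gen}(2), no syzygy of $k$ has a non-zero free summand.
Proposition \ref{sg}(2) and the Krull--Schmidt theorem give the following principle.
\begin{itemize}
\item[$(\dagger)$] Let $M,N$ be modules such that $M$ is a direct summand of $\bigoplus_{l=1}^rN[j_l]$ in $\Ds(R)$. Then, for all $c\gg0$, each non-free indecomposable summand of $\Omega^cM$ is a summand of $\Omega^{c-j_l}N$ for some $l$.
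\end{itemize}
Call a module $L$ \emph{recurrent} if $L\mid\Omega^pL$ for some $p>0$.
The same relation then holds for every positive multiple of $p$.

By (4) and $(\dagger)$, there is $n$ with the following property: for each indecomposable summand $L$ of $\Omega^nk$, there are an indecomposable summand $L'$ of $\Omega^nk$ and $b>0$ with $L\mid\Omega^bL'$.
Up to isomorphism there are only finitely many such summands, so iterating the step from $L$ to $L'$ produces a cycle.
Thus $\Omega^nk$ has a recurrent indecomposable summand $L$, say $L\mid\Omega^pL$.

We have $k\in\langle L\rangle_1$ by Proposition \ref{gen}(3).
By $(\dagger)$ there is $a$ such that, writing $\Omega^ak=L_1\oplus\cdots\oplus L_r$ with each $L_i$ indecomposable, we have $L_i\mid\Omega^{j_i}L$ for some $j_i\ge0$.
Proposition \ref{gen}(3) also gives $k\in\langle L_i\rangle_1$, whence $L\in\langle L_i\rangle_1$.
Applying $(\dagger)$ with $c$ a large multiple of $p$, we find $l_i>0$ with $L\mid\Omega^{l_i}L_i$.
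Therefore $L_i\mid\Omega^{j_i+l_i}L_i$, so every $L_i$ is recurrent.
If $c>0$ is a common multiple of the numbers $j_i+l_i$, then $\Omega^ak=\bigoplus_iL_i$ is a direct summand of $\bigoplus_i\Omega^cL_i=\Omega^{a+c}k$.

(4) $\Rightarrow$ (3):
By (4), the identity of $\SS$ is a finite sum of products $\alpha\beta$ with $\beta$ of negative degree.
A homomorphism of graded rings $\SS\to\E$ would kill every such $\beta$, which is impossible.

(3) $\Rightarrow$ (4):
Assume $k\notin\A_1$.
We first claim that, for $0\ne\xi\in\E^i$, the morphism $\iota(\xi)\colon k\to k[i]$ does not factor through any $Y\in\A_1$.
Indeed, $\xi=h[i]\,\theta_i$ for a non-zero homomorphism $h\colon\Omega^ik\to k$.
If $\iota(\xi)$ factored through $Y$, then $k[i]$ would be a direct summand of $T_{\le i}\otimes Y$ by Lemma \ref{split}.
But $(T_{\le i}\otimes Y)[-i]$ lies in $\A_1$, a contradiction.

Let $\I^i\subseteq\SS^i$ consist of the morphisms which, for every $c\ge1$, factor through an object of $\A_c$.
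Then $\I=\bigoplus_i\I^i$ is a two-sided ideal of $\SS$, and the claim shows that the composite $\E\to\SS\to\SS/\I$ is injective.
To see that it is surjective, let $s\in\SS^i$.
By Proposition \ref{sg}(2), we can write $s[-i]=\theta_n^{-1}\phi$ for some $n$ and some morphism $\phi$ in $\Db(R)$.
For each $a>n+\max\{i,0\}$, Lemma \ref{key} with $X=k$ and \eqref{shifts} give $\xi_a\in\E^i$ such that $s-\iota(\xi_a)$ factors through an object of $\A_{a-n-i}$.
By the claim, $\xi_a$ does not depend on $a$, and hence $s-\iota(\xi_a)\in\I$.
Thus $\SS\to\SS/\I\cong\E$ is a left inverse of $\iota$.
\end{proof}

\begin{cor}\label{gor}
Let $R$ be a Gorenstein local ring that is not a hypersurface.
\begin{enumerate}
\item[$(1)$] The module $\Omega^nk$ is indecomposable for every $n\ge0$.
\item[$(2)$] One has $\SS=\iota(\E)\oplus\I$ for a graded two-sided ideal $\I$ whose square is zero.
\end{enumerate}
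\end{cor}

\begin{proof}
Condition (2) of Theorem \ref{rec} fails by \cite[Proposition 2.7]{CK}.
Here is a short proof of this fact.
If it held, we could assume that $R$ is complete and $\dim R\le a<b$.
By Lemma \ref{ks}(3), the modules $\Omega^ak$ and $\Omega^bk$ would have the same number of indecomposable summands. They would then be isomorphic, contrary to Lemma \ref{tate}.

Theorem \ref{rec} now gives (1), and its proof gives $\SS=\iota(\E)\oplus\I$.
Since $\Ext_R^i(k,R)=0$ for $i>\dim R$, the map $\iota$ is bijective in these degrees \cite[Theorem 2.2]{AV}, so $\I$ vanishes in them.
Let $s,s'\in\I$ be homogeneous.
By the definition of $\I$, we can write $s$ as a finite sum of products $\alpha\beta$ in which all the $\alpha$ have degree as large as we please.
Then each $s'\alpha\in\I$ is zero, and so $s's=0$.
\end{proof}

\subsection{Summands of finite G-dimension}

We are ready to answer Question \ref{ques}.

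\begin{thm}\label{main}
Let $R$ be a local ring and $n\ge0$. The following are equivalent:
\begin{enumerate}
\item[$(0)$] $\Omega^nk$ is decomposable, and some module $M$ with $\pd M=\infty$ satisfies $\Ext^i_R(M,R)=0$ for $i\gg0$;
\item[$(1)$] $\Omega^nk$ is decomposable, and some module $M$ satisfies $\g M<\infty=\pd M$;
\item[$(2)$] $\Omega^nk$ has a non-zero proper direct summand of finite G-dimension;
\item[$(3)$] $R$ is Gorenstein and $\Omega^nk$ is decomposable.
\end{enumerate}
They imply the next condition, and are equivalent to it when $R$ is Henselian:
\begin{enumerate}
\item[$(4)$] $R$ is a singular hypersurface, $\dim R\le n$, and $\Cl_0(q_R)$ is not local.
\end{enumerate}
\end{thm}

\begin{proof}
Each of the conditions forces $R$ to be singular, by the remark after Lemma \ref{ks}.

The implication (3) $\Rightarrow$ (2) holds because all modules over a Gorenstein ring have finite G-dimension.
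Proposition \ref{gen}(2) gives (2) $\Rightarrow$ (1).
Since $\Ext^i_R(M,R)=0$ for $i>\g M$, we have (1) $\Rightarrow$ (0).
Theorem \ref{dom} and Lemma \ref{friendly} give (0) $\Rightarrow$ (3).

(3) $\Rightarrow$ (4):
The ring $R$ is a hypersurface by Corollary \ref{gor}, and $n\ge\dim R$ by Lemma \ref{ks}(4).
Write $\Omega^nk=M\oplus N$ with $M,N\ne0$.
Neither summand is free, so the projection onto $M$ defines an idempotent other than $0$ and $1$ in $\lEnd_R(\Omega^nk)$.
This ring is $\Cl_0(q_R)$ by Proposition \ref{cl}.

(4) $\Rightarrow$ (3), for $R$ Henselian:
A hypersurface is Gorenstein.
If $\Omega^nk$ were indecomposable, then $\End_R(\Omega^nk)$ would be local, and so would be its non-zero quotient $\Cl_0(q_R)$.
\end{proof}

For a quadratic form $q$, let $\ell(q)$ be the number of members of a complete set of primitive orthogonal idempotents of $\Cl_0(q)$.
Thus $\Cl_0(q)$ is local exactly when $\ell(q)=1$.
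Call a two-dimensional subspace \emph{hyperbolic} if the restriction of $q$ to it is a product of two independent linear forms.

\begin{lem}\label{forms}
Let $q$ be a quadratic form on a finite-dimensional $k$-vector space $V$.
\begin{enumerate}
\item[$(1)$] If $V$ contains a hyperbolic plane, then $\ell(q)\ge2$.
\item[$(2)$] The converse holds if $\dim V\le3$ or $k$ is algebraically closed.
\item[$(3)$] If $k$ is algebraically closed and the polar form of $q$ has rank $\rho$, then $\ell(q)=2^{\lfloor\rho/2\rfloor}$.
\end{enumerate}
\end{lem}

\begin{proof}
A hyperbolic plane has a basis $u,v$ with $u^2=v^2=0$ and $uv+vu=1$ in $\Cl(q)$.
Let $q'$ be the restriction of $q$ to its orthogonal complement.
Then $uv$ and $vu$ are complementary idempotents of $\Cl_0(q)$, and both corner rings are isomorphic to $\Cl_0(q')$.
Hence $\ell(q)=2\ell(q')$, which proves (1).

If $k$ is algebraically closed, then $q$ is the orthogonal sum of $\lfloor\rho/2\rfloor$ hyperbolic planes and the square $q''$ of a linear form, possibly zero.
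The kernel of this linear form generates a nilpotent ideal of $\Cl(q'')$, and the quotient has even part $k$.
So $\ell(q'')=1$.
This proves (3), and (2) for such $k$.

Let $\dim V\le3$.
Every element of $\bigwedge^2V$ has the form $u\wedge v$, so a non-trivial idempotent of $\Cl_0(q)$ can be written as $\lambda+uv$, with $\lambda\in k$ and $u,v$ independent.
Put $\beta=uv+vu\in k$.
The minimal polynomial $t^2-\beta t+q(u)q(v)$ of $uv$ then has the two distinct roots $-\lambda$ and $1-\lambda$.
Hence $q(u)X^2+\beta XY+q(v)Y^2$ is a product of independent linear forms, and $u,v$ span a hyperbolic plane.
\end{proof}

\begin{proof}[Proof of Theorem A]
Conditions (1)--(4) are equivalent by Theorem \ref{main}.
Let $R$ be complete.
If (5) holds, then $q_R$ restricts to $xy$ on the plane $z_1=\cdots=z_{d-1}=0$, so (4) holds by Lemma \ref{forms}(1).

Conversely, assume (4), with $k$ algebraically closed or $n\le2$, and write $R=S/(f)$ and $d=\dim R$.
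By Lemma \ref{forms}(2), we have $d\ge1$, and $S$ has a regular system of parameters $x,y,z_1,\dots,z_{d-1}$ such that $f\equiv xy$ modulo $(z_1,\dots,z_{d-1})+\n^3$.
Work in the complete ring $S/(z_1,\dots,z_{d-1})$, whose maximal ideal is $\n'=(x,y)$.
If $f-xy\in\n'^{\,j+1}$ with $j\ge2$, write $f-xy=ay+bx$ with $a,b\in\n'^{\,j}$.
Then $f-(x+a)(y+b)=-ab\in\n'^{\,j+2}$.
Iterating and passing to the limit, we may change $x,y$ so that $f=xy$ in this ring.
Thus $f=xy-\sum_iz_if_i$ in $S$, and each $f_i$ lies in $\n$ because $f-xy\in\n^2$.
\end{proof}

It remains to describe the decomposition itself.
This also settles the case of rings that are not Henselian.

\begin{thm}\label{dec}
Let $R$ be a singular hypersurface, let $n\ge\dim R$, and suppose that $\ell=\ell(q_R)\ge2$.
\begin{enumerate}
\item[$(1)$] Assume that $R$ is Henselian, and let $M$ be an indecomposable direct summand of $\Omega^nk$. Then $\Omega^nk\cong M^{\ell}$ if $\Omega M\cong M$, and $\Omega^nk\cong(M\oplus\Omega M)^{\ell/2}$ otherwise.
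\item[$(2)$] Let $R$ be arbitrary, and let $M$ be an indecomposable direct summand of $\widehat{\Omega^nk}$. Then $\Omega^nk$ is decomposable if and only if $\ell\ge3$ or $M$ is the completion of an $R$-module.
\end{enumerate}
\end{thm}

\begin{proof}
Put $W=\Omega^nk$.

(1) The indecomposable summands of $W$ are non-free and have local endomorphism rings.
The projections of a Krull--Schmidt decomposition therefore give a complete set of primitive orthogonal idempotents of $\lEnd_R(W)\cong\Cl_0(q_R)$, so there are $\ell$ summands.
We have $\Omega^2M\cong M$ by \cite[Theorem 6.1]{Ei} and Lemma \ref{ks}(1), and $W\in\langle M\rangle_1$ by Proposition \ref{gen}(3).
Proposition \ref{sg}(3) and Lemma \ref{ks}(2),(3) now yield $W\cong M^r\oplus(\Omega M)^{r'}$ with $r+r'=\ell$.
Since $\ell\ge2$, we have $q_R\ne0$, and so $\Omega W\cong W$ by Proposition \ref{cl}.
Hence $r=r'$ unless $\Omega M\cong M$.

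(2) If $M\cong\widehat N$, then $N$ is a non-zero proper summand of $W$ by Lemma \ref{ks}(1).
If $\ell=2$ and $W$ is decomposable, then one of its two summands has completion $M$, by the Krull--Schmidt theorem over $\widehat R$.

Finally, let $\ell\ge3$ and write $\widehat W=M\oplus M'$.
By Proposition \ref{cl}, there is $\varepsilon\in\lEnd_R(W)$ whose completion is the class of the projection onto $M'$.
Represent the cone of $\varepsilon$ by a maximal Cohen--Macaulay $R$-module $N$ without non-zero free summands.
Then $\widehat N\cong M\oplus M[1]\cong M\oplus\Omega M$ in the stable category.
Neither $\widehat N$ nor $M\oplus\Omega M$ has a non-zero free summand, so they are isomorphic as modules.
By (1), $\widehat N$ is a proper summand of $\widehat W$, and hence $N$ is a non-zero proper summand of $W$.
\end{proof}

For instance, over a Henselian singular hypersurface with algebraically closed residue class field, $\Omega^nk$ has exactly $2^{\lfloor\rho/2\rfloor}$ indecomposable summands for all $n\ge\dim R$, where $\rho$ is the rank of the polar form of $q_R$.

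We close by observing that the hypotheses in Theorem A are needed, and that Theorem B has no converse.

\begin{ex}
(1) The ring $R=k[x,y]_{(x,y)}/(xy+x^3+y^3)$ satisfies condition (4) of Theorem A for $n=1$.
It is a domain, so $\m$ is indecomposable.
Thus the Henselian hypothesis cannot be omitted from (4) $\Rightarrow$ (3).

(2) Let $R=\mathbb R[[x_0,x_1,x_2,x_3]]/(x_0^2+x_1^2+x_2^2+x_3^2)$.
Then $\Cl_0(q_R)$ is the product of two copies of the quaternions, so $\Omega^3k$ is decomposable.
As $q_R$ is anisotropic, $R$ has no presentation as in condition (5).
So for $n\ge3$ and general $k$, the equations of Theorem \ref{tak} must give way to the Clifford algebra.

(3) Let $R$ be a Gorenstein local ring containing a field, with $\m^3=0$, which is not a complete intersection.
Kimura \cite[Theorem 7.3]{Ki} has shown that every non-zero object of $\Ds(R)$ generates $k$.
Nevertheless, all the modules $\Omega^nk$ are indecomposable, so such generation does not force a decomposition.
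\end{ex}

\end{document}
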